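\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sph}{\mathbb{S}^{d-1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\aBH}{a_{\mathrm{BH}}}
\newcommand{\rcp}{\rho_{\mathrm{cp}}}
\newcommand{\heading}[1]{\medskip\noindent\textbf{#1}\ }

\title[Hard-sphere approximation of steeply repulsive fluids]
{Hard-sphere approximation of steeply repulsive fluids:
the Andersen--Weeks--Chandler estimates}
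\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compare a classical gas with a steep repulsive pair potential of softness
$\eps$ to a gas of hard spheres, in the thermodynamic limit and in dimension
$d\ge3$. In 1971, Andersen, Weeks, and Chandler predicted that their choice of
diameter reproduces the free energy up to $O(\eps^4)$ and the pair distribution
function up to $O(\eps^2)$. We prove both predictions whenever the hard spheres
satisfy a polynomial weak mixing condition, and we show that the exponent $4$ is
optimal. At every density below close packing, with no mixing assumption, we
prove that their free energy is an upper bound up to $O(\eps^4)$ and that the
Barker--Henderson approximation has error $O(\eps^2)$. The proofs use an
expansion around the hard-sphere gas that converges at any given activity once
$\eps$ is small.
\end{abstract}

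\maketitle

\section{Introduction}\label{sec:intro}

The structure of a dense simple liquid is determined mainly by the short-range
repulsion between its molecules. The perturbation theory of liquids exploits this
fact in two steps. The attraction is treated as a weak correction, and the steep
repulsion is replaced by a hard core of suitable diameter
\cite{BH,WCA,HM}. The second step goes back to Rowlinson \cite{Rowlinson}.
Its standard forms are due to Barker and Henderson \cite{BH} and to Andersen,
Weeks, and Chandler \cite{AWC}.

This paper concerns the error made in the second step. The accepted error
estimates come from inspecting the first terms of a formal series, and to our
knowledge they have not been proved. The perturbation is not small in the usual
sense: the two potentials differ by an infinite amount, and their Boltzmann
factors differ by order one on a thin shell. Moreover, the approximation is
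used at densities where no expansion around the ideal gas is known to converge.

Let $d\ge3$, and let $V:[0,\infty)\to[0,\infty]$ be a nonincreasing pair
potential, measured in units of the temperature. Its Boltzmann factor is
$e=\exp(-V)$. Hard spheres of diameter $a$ have Boltzmann factor
$\theta_a=\one_{[a,\infty)}$, and we put $\theta=\theta_1$. Functions of
$r\ge0$ are also viewed as radial functions on $\R^d$. We say that $e$ has
\emph{softness at most $\eps$} if
\begin{equation}\label{eq:soft}
 \int_0^\infty|e(r)-\theta(r)|\,|r-1|^3r^{d-1}\dd r\le\eps^4 .
\end{equation}
Thus $e$ rises from $0$ to $1$ in a layer of width about $\eps$. One can take
$\eps=O(1/n)$ for $V=r^{-n}$, and $\eps=O(\sqrt\lambda)$ for
$V=(1-r)_+^2/\lambda$ or for the repulsive part of the Lennard-Jones potential
at temperature $\lambda$.

Let $\Lambda=\Lambda_L=[-L,L]^d$, with $L$ an integer. The partition function at
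activity $z$, the pressure, and the free energy per unit volume at density
$\rho$ are
\begin{gather}
 Z^e_\Lambda(z)=\sum_{n\ge0}\frac{z^n}{n!}\int_{\Lambda^n}
 \prod_{i<j}e(x_i-x_j)\dd x,\qquad
 p_e(z)=\lim_{L\to\infty}\frac{\log Z^e_\Lambda(z)}{|\Lambda|},\notag\\
 f_e(\rho)=\sup_{z>0}\{\rho\log z-p_e(z)\}.\label{eq:legendre}
\end{gather}
The limit exists, and $f_e$ agrees with the canonical free energy
\cite[Chapter~3]{Ruelle}. We abbreviate $f_{\theta_a}$ to $f_a$.

Barker and Henderson approximate $f_e$ by $f_a$ with $a$ equal to
\[
 \aBH=\int_0^\infty(1-e(r))\dd r .
\]
The choice of Andersen, Weeks, and Chandler depends on the density. For a
configuration $\eta$ of spheres of diameter $a$, let
$w_\eta(x)=\prod_{q\in\eta}\theta_a(x-q)$ be the indicator that one more sphere
fits at $x$. If $\nu$ is a translation-invariant hard-sphere Gibbs measure with
activity $z$ and density $\rho$, its \emph{cavity function} is
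\[
 y_\nu(x)=(z/\rho)^2c_\nu(x),\qquad c_\nu(x)=\E_\nu[w_\eta(0)w_\eta(x)].
\]
The pair distribution function of $\nu$ is $\theta_ay_\nu$. The diameter is
determined by the condition
\begin{equation}\label{eq:AWC}
 \int_{\R^d}\bigl(e(x)-\theta_a(x)\bigr)\,y_\nu(x)\dd x=0 .
\end{equation}
The two predictions of \cite{AWC} are that $f_e(\rho)=f_a(\rho)+O(\eps^4)$, and
that the soft fluid has pair distribution function $e\,y_\nu+O(\eps^2)$.

We first show that, at any activity, the soft gas is equivalent to hard spheres
with one explicit weak interaction, up to an error $O(\eps^4)$ in the pressure.
This gives the Barker--Henderson estimate and one side of the fourth-order
estimate at all densities below close packing. It also reduces the other side to
a fluctuation bound for hard spheres alone. We prove that bound under weak
mixing and deduce both predictions.

\subsection{Main results}

We call $e$ \emph{$\eps$-matched} if it satisfies \eqref{eq:soft} and
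\begin{equation}\label{eq:matched}
 \Bigl|\int_0^\infty(e(r)-\theta(r))r^{d-1}\dd r\Bigr|\le\eps^2 .
\end{equation}
Condition \eqref{eq:matched} only fixes the unit of length; see
Lemma~\ref{lem:moments}. Following \cite{AWC}, we call $B=e-\theta$ the
\emph{blip function}. Put $I=[3/4,5/4]$ and $b=B\one_I$. For a configuration
$\eta$ of spheres of unit diameter, define
\begin{equation}\label{eq:H}
 H_\Lambda(\eta)=\int_\Lambda h(x,\eta)\dd x,\qquad
 h(x,\eta)=\frac{z^2}2\,w_\eta(x)\int_{\R^d}b(y-x)w_\eta(y)\dd y .
\end{equation}

\begin{theorem}[Reduction to hard spheres at every activity]\label{thm:reduction}
For every $z_*<\infty$ there are $C,\eps_0>0$, depending only on $d$ and $z_*$,
with the following property. Let $e$ be $\eps$-matched with $\eps\le\eps_0$, and
let $\nu$ be any Gibbs measure for hard spheres of unit diameter and activity
$z\le z_*$. Then $|h|\le Cz^2\eps^2$ on hard-sphere configurations, and
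\begin{equation}\label{eq:reduction}
 \limsup_{L\to\infty}\Bigl|p_e(z)-p_\theta(z)
 -\frac1{|\Lambda|}\log\E_\nu\exp(H_\Lambda)\Bigr|\le C\eps^4 .
\end{equation}
In particular, $|p_e(z)-p_\theta(z)|\le C\eps^2$.
\end{theorem}

The measure $\nu$ need not be unique, and its correlations need not decay.

Let $\rcp$ be the close-packing number density for unit diameter. Given
$0<\rho<\rcp$, fix $\delta=\delta(\rho)\in(0,1/2)$ with $(1+\delta)^d\rho<\rcp$.
A \emph{reference system} for $(e,\rho)$ is a triple $(a,z,\nu)$ satisfying
\eqref{eq:AWC}, where $|a-1|\le\delta$ and $\nu$ is a translation-invariant
hard-sphere Gibbs measure with diameter $a$, activity $z$, and density $\rho$.

\begin{theorem}[Estimates at every density]\label{thm:all}
Let $0<\rho<\rcp$. There are $C,\eps_0>0$, depending only on $d$ and $\rho$,
such that every $e$ of softness at most $\eps\le\eps_0$ satisfies
\begin{equation}\label{eq:BH}
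 |f_e(\rho)-f_{\aBH}(\rho)|\le C\eps^2 .
\end{equation}
A reference system for $(e,\rho)$ exists. Every reference system satisfies
$|a-\aBH|\le C\eps^2$ and
\begin{equation}\label{eq:one-sided}
 -C\eps^2\le f_e(\rho)-f_a(\rho)\le C\eps^4 .
\end{equation}
\end{theorem}

These bounds hold through any phase transition that the hard spheres may have.
For the remaining estimates we assume that the reference is a fluid, in the
sense that it forgets distant boundary conditions. Consider hard spheres of unit
diameter and activity $z$ in $\Lambda_L$. For $R\le L$, let $\alpha_z(R,L)$ be
the supremum, over pairs of boundary conditions, of the total variation distance
between the two laws of $\eta\cap\Lambda_R$. Set
\[
 \chi_R(z)=\sum_{k:\,2^k\ge R}2^{kd/2}\,\alpha_z(R,2^k).
\]
This is finite if $\alpha_z(R,L)=O(L^{-s})$ for some $s>d/2$.

The supremum in \eqref{eq:legendre} is attained at a unique activity $z'$. Let
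$\rho^{(2)}_\Lambda$ be the two-point correlation function of the soft gas in
$\Lambda$ at activity $z'$, extended by zero outside $\Lambda^2$. The pair
distribution function of that gas is
\[
 \mathsf g_L(x)=\frac1{\rho^2|\Lambda|}\int_\Lambda\rho^{(2)}_\Lambda(u,u+x)\dd u .
\]

\begin{theorem}[The Andersen--Weeks--Chandler estimates]\label{thm:fluid}
In the setting of Theorem~\ref{thm:all}, let $R\ge4$, and let $(a,z,\nu)$ be a
reference system with $\chi_R(za^d)\le K$. There is $C=C(d,\rho,R,K)$ such that
\begin{equation}\label{eq:fourth}
 |f_e(\rho)-f_a(\rho)|\le C\eps^4
\end{equation}
and, for every $|x|\le(R-2)a$,
\begin{equation}\label{eq:structure}
 \limsup_{L\to\infty}\bigl|\mathsf g_L(x)-e(x)y_\nu(x)\bigr|\le C\eps^2 .
\end{equation}
\end{theorem}

\begin{remark}
Proposition~\ref{prop:sharp} gives a family of potentials in dimension three for
which $f_e(\rho)-f_a(\rho)\ge c\eps^4$. Thus the fourth power cannot be improved
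in \eqref{eq:one-sided} or \eqref{eq:fourth}.
\end{remark}

The mixing hypothesis concerns only the hard spheres, at a single activity. It
is expected to hold throughout their fluid phase, but it has been proved only in
part of it. Let $v_d$ be the volume of the unit ball. By a theorem of Michelen
and Perkins \cite{MP}, the hypothesis holds for every $R$ when
$za^dv_d<\exp(1)$. In particular, Theorem~\ref{thm:fluid} is unconditional for
$\rho v_d\le0.73$ and small $\eps$; see Section~\ref{subsec:inputs}. Further
results on spatial mixing, such as those of \cite{GJMPPS}, can be used in the
same way. We do not prove the lower bound in \eqref{eq:fourth} in a crystal or
at a transition point.

\subsection{Ideas of the proofs}

\heading{Integrating out the blips.}
We write $e=\theta+B$ on every pair and expand the product. The particles that
carry no $B$-bond form a hard-sphere configuration $\eta$, which is never
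expanded. The others form connected groups that move in the free volume of
$\eta$. Since $\|B\|_{L^1}=O(\eps)$, these groups are dilute however dense
$\eta$ is. Their partition function $\Xi(\eta)$ has a convergent cluster
expansion, uniformly in $\eta$, and the first term is essentially $H_\Lambda$.

\heading{Cancellation across the layer.}
Taking absolute values yields a factor $\eps$ for each blip. The integral of a
blip against a Lipschitz function is $O(\eps^2)$, but here the other factors are
discontinuous. They become Lipschitz in the length of a bond after we average
over its direction, because the hard core keeps all other centers away from its
base point. One such gain suffices for clusters with three blips. Clusters with
two blips require two gains, and the second comes from an integration by parts
in variables that leave both bond lengths fixed. As a result,
$\log\Xi(\eta)-H_\Lambda(\eta)$ is $O(\eps^4)$ per unit volume for every
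hard-sphere configuration $\eta$.

\heading{Mean and fluctuations.}
Condition \eqref{eq:AWC} says that $h$ has mean $O(\eps^4)$. Jensen's inequality
then gives the upper bound in \eqref{eq:one-sided}. Since $h=O(\eps^2)$, the
opposite bound follows from Gaussian concentration under $\nu$, which we derive
from weak mixing. The same concentration bound controls the pair distribution.

\subsection{Background and related work}

The expansion in the blip function, the criterion \eqref{eq:AWC}, and the
observation that a matched blip should count as $\eps^2$ are all due to
\cite{AWC}; a textbook account is in \cite[Chapter~5]{HM}. The approximation was
tested numerically by Verlet and Weis \cite{VW}, and more recently along the
melting line in \cite{ADP}. Hard-sphere upper bounds on the free energy were
obtained from the Gibbs--Bogoliubov inequality by Mansoori and Canfield
\cite{MC} and by Rasaiah and Stell \cite{RS}. Their bounds are linear in the
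potential. The upper bound in \eqref{eq:one-sided} is a counterpart that is
linear in the Boltzmann factor.

Rigorous series for the pressure and the correlation functions are available at
small activity or density \cite{Ruelle,KT}. At general densities, Lebowitz and
Penrose \cite{LP} justified the other step of liquid-state theory, the addition
of a weak long-range attraction. Our expansion uses Penrose's resummation over
trees \cite{Penrose} and Ueltschi's version \cite{Ueltschi} of the
Koteck\'y--Preiss criterion \cite{KP}. Integrating out some of the particles to
obtain an effective interaction for the rest is familiar from colloidal
mixtures; see Jansen and Tsagkarogiannis \cite{JT}. Our concentration lemma is
a variant of known arguments that use dyadic conditional expectations
\cite{PUW} or couplings of Gibbs measures \cite{CCKR}.

\heading{Organization.}
Section~\ref{sec:setting} collects elementary estimates and the quoted results.
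The three theorems are proved in Sections~\ref{sec:reduction}, \ref{sec:all},
and~\ref{sec:fluid}, and the last of these ends with the sharpness example. The
two-blip estimate and the concentration lemma are proved in the appendices.

\section{Setting and preliminaries}\label{sec:setting}

Constants $c,C>0$ have the dependence allowed in the statement being proved.
They never depend on $e$, $\eps$, $L$, or the configuration. We always take
$\eps$ small. Unless another diameter is specified, hard spheres have diameter
one. A hard-sphere configuration has a bounded number of points in any ball of
bounded radius.

\subsection{The blip function}

Let $\cG$ be the class of nondecreasing functions $g:[0,\infty)\to[0,1]$ that
vanish on $[0,3/4)$ and equal one on $(5/4,\infty)$. It contains $\theta$ and
the truncation $e^\flat=\theta+b$. Each member of $\cG$ is an almost everywhere
limit of smooth members. Define $a_2>0$ by
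$\int_{\R^d}(e-\theta_{a_2})\dd x=0$.

\begin{lemma}\label{lem:moments}
If $e$ has softness at most $\eps$, then
\begin{gather}
 \int_{\R^d}|B(x)|\,\bigl||x|-1\bigr|^k\dd x\le C\eps^{k+1}\quad(0\le k\le3),
 \qquad \|e-e^\flat\|_{L^1(\R^d)}+e(3/4)\le C\eps^4,\label{eq:moments}\\
 |\aBH-1|\le C\eps,\qquad |a_2-\aBH|\le C\eps^2.\notag
\end{gather}
If $|a-\aBH|\le C_1\eps^2$, then $r\mapsto e(ar)$ is $C\eps$-matched, with
$C=C(d,C_1)$.
\end{lemma}

\begin{proof}
For the moments, use $|B|\le1$ where $|r-1|\le\eps$ and \eqref{eq:soft}
elsewhere. The bound on $e-e^\flat$ follows from \eqref{eq:soft}. So does the
bound on $e(3/4)$, because $B\ge e(3/4)$ on $[3/4,1)$. Next,
\[
 \aBH-1=-\int_0^\infty B\dd r,\qquad
 \frac{a_2^d-1}{d}=-\int_0^\infty Br^{d-1}\dd r .
\]
By \eqref{eq:moments} and monotonicity, these integrals are $O(\eps)$ and differ
by $O(\eps^2)$. Finally, $a=1+O(\eps)$ and \eqref{eq:moments} give
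$\int|e-\theta_a||r-a|^3r^{d-1}\dd r\le C\eps^4$, while
$\int(e-\theta_a)r^{d-1}\dd r=(a^d-a_2^d)/d=O(\eps^2)$.
\end{proof}

Taking $a$ as the unit of length multiplies $\rho$, $z$, and
$f_e(\rho)-f_a(\rho)$ by $a^d$. We will use this to reduce to $a=1$. If $e$ is
$\eps$-matched and $F\in C^1(I)$, writing $F=F(1)+(F-F(1))$ gives
\begin{equation}\label{eq:blip}
 \Bigl|\int_Ib(r)F(r)r^{d-1}\dd r\Bigr|\le C\eps^2\bigl(\|F\|_\infty+\|F'\|_\infty\bigr).
\end{equation}

\subsection{Hard-sphere Gibbs measures}

Let $\E_{\Lambda,z}$ denote expectation for the hard-sphere gas in $\Lambda$
with no particles outside, and let $N=\#(\eta\cap\Lambda)$. Under a Gibbs
measure, the conditional law in a bounded set, given the exterior, is that of a
Poisson process of intensity $z$ conditioned to create no overlap.
Translation-invariant Gibbs measures exist for every $z$, and the one-point
density of a Gibbs measure is $z\E_\nu w_\eta(x)$; see \cite{Dereudre}.

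\begin{lemma}\label{lem:gibbs}
Let $\nu$ be a hard-sphere Gibbs measure with activity $z$.
\begin{enumerate}
\item[(i)] For every function $G\ge0$ of $\eta\cap\Lambda$,
\[
 \exp(-CzL^{d-1})\,\E_{\Lambda,z}G\le\E_\nu G\le\exp(CzL^{d-1})\,\E_{\Lambda,z}G .
\]
\item[(ii)] If $\nu$ is translation invariant with density $\rho$, then
\[
 \frac z{1+zv_d}\le\rho\le z,\qquad \exp(-2zv_d)\le c_\nu\le1,\qquad
 \operatorname{Lip}(c_\nu)\le Cz,
\]
and $f_1(\rho)=\rho\log z-p_\theta(z)$.
\item[(iii)] For $0<\rho'<\rcp$, one has $p_\theta(z)\ge\rho'\log z-C(\rho')$.
The density in \textup{(ii)} tends to $\rcp$ as $z\to\infty$, uniformly in $\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
A bounded set $D$ is empty with probability at least $\exp(-z|D|)$. Applying
this to the exterior unit collar of $\Lambda$ gives the lower bound in (i).
Under any boundary condition, the partition function in $\Lambda$ is at least
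$Z^\theta_{\Lambda_{L-1}}\ge\exp(-CzL^{d-1})Z^\theta_\Lambda$. This gives the
upper bound.

In (ii), we have $\rho=z\E_\nu w_\eta(0)$ and
$1-\rho v_d\le\E_\nu w_\eta(0)\le1$. The number $c_\nu(x)$ is the probability
that two unit balls are empty. If $w_\eta(x)\ne w_\eta(x')$, then $\eta$ has a
point in a fixed set of volume at most $C|x-x'|$, which proves the Lipschitz
bound. Part (i) with $G=(\tilde z/z)^N$ and Jensen's inequality give
$p_\theta(\tilde z)\ge p_\theta(z)+\rho\log(\tilde z/z)$ for all $\tilde z>0$.
This is the formula for $f_1(\rho)$.

For (iii), take a periodic packing of density $\rho'$ whose minimal distance
exceeds one, and let each center move in a small ball. This gives the bound on
$p_\theta$. By (ii), $\rho\log z\ge p_\theta(z)-p_\theta(1)\ge p_\theta(z)-1$,
and the last assertion follows.
\end{proof}

\subsection{Results from the literature}\label{subsec:inputs}

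\begin{theorem}[{\cite[Theorem~1]{Ueltschi}}]\label{thm:U}
Let $\mu$ be a finite complex measure, and let $\zeta$ be a symmetric measurable
function with $|1+\zeta|\le1$. Suppose that a nonnegative function
$\gamma\mapsto|\gamma|$ satisfies $\int\exp(|\gamma|)\dd|\mu|<\infty$ and
\[
 \int|\zeta(\gamma,\gamma')|\exp(|\gamma'|)\dd|\mu|(\gamma')\le|\gamma|
 \quad\text{for all }\gamma .
\]
Put $\varphi_1=1$ and
$\varphi_n=\frac1{n!}\sum_G\prod_{ij\in G}\zeta(\gamma_i,\gamma_j)$, where $G$
runs over the connected graphs on $\{1,\dots,n\}$. Then
\[
 \sum_{n\ge0}\frac1{n!}\int\prod_{i<j}\bigl(1+\zeta(\gamma_i,\gamma_j)\bigr)\dd\mu^{\otimes n}
 =\exp\Bigl(\sum_{n\ge1}\int\varphi_n\dd\mu^{\otimes n}\Bigr),
\]
with absolute convergence, and for every $\gamma_1$,
\begin{equation}\label{eq:U}
 1+\sum_{n\ge2}n\int|\varphi_n|\dd|\mu|(\gamma_2)\cdots\dd|\mu|(\gamma_n)
 \le\exp(|\gamma_1|).
\end{equation}
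\end{theorem}

We also use Ginibre's inequality \cite{Ginibre}. For a nonnegative pair
potential with $D_e=\|1-e\|_{L^1(\R^d)}<\infty$, the gas in $\Lambda$ satisfies
$\operatorname{Var}N\ge\E N/(1+zD_e)$. As in Lemma~\ref{lem:gibbs}(ii),
$z/(1+zD_e)\le\E N/|\Lambda|\le z$. Letting $L\to\infty$, we obtain
\begin{equation}\label{eq:ginibre}
 0\le z\partial_zp_e\le z,\qquad (z\partial_z)^2p_e\ge z(1+zD_e)^{-2}
\end{equation}
in the sense of distributions.

Finally, \cite[Theorem~1]{MP} implies that for every $z_0<\exp(1)/v_d$ there are
$c,C>0$ with
\begin{equation}\label{eq:MP}
 \alpha_z(R,L)\le CR^d\exp(-c(L-R))\qquad(z\le z_0).
\end{equation}
Hence $\chi_R$ is bounded on $(0,z_0]$. By Lemma~\ref{lem:gibbs}(ii), the
condition $zv_d<\exp(1)$ holds whenever $\rho v_d<\exp(1)/(1+\exp(1))=0.731\ldots$.

\section{Proof of Theorem~\ref{thm:reduction}}\label{sec:reduction}

In this section $e$ is $\eps$-matched and $z\le z_*$. We first estimate
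integrals of one and two blips against hard-core constraints. We then express
$Z^e_\Lambda/Z^\theta_\Lambda$ as a hard-sphere expectation and apply these
estimates to the first terms of a cluster expansion.

\subsection{Cancellation across the layer}

Let $g\in\cG$ be smooth. For $r\in I$ and $|x-q|\ge3/4$,
\begin{equation}\label{eq:sphere}
 \int_{\Sph}g'(|x+r\omega-q|)\dd\omega\le C(d).
\end{equation}
To see this, put $\ell=|x+r\omega-q|$, and let $t$ be the cosine of the angle
between $\omega$ and $x-q$. The image of $\dd\omega$ is a multiple of
$(1-t^2)^{(d-3)/2}\dd t$, which is at most $\dd t=\ell\dd\ell/(r|x-q|)$. The
function $g'$ is a probability density supported in $I$, so \eqref{eq:sphere}
follows. This is where we need $d\ge3$.

\begin{lemma}\label{lem:one}
Let $g_1,\dots,g_M\in\cG$, and suppose that $|x-q_i|\ge3/4$ for all $i$. Then
\[
 \Bigl|\int b(y-x)\prod_{i=1}^Mg_i(y-q_i)\dd y\Bigr|\le C(d)(1+M)\eps^2 .
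\]
\end{lemma}

\begin{proof}
By dominated convergence, we may assume that the $g_i$ are smooth. Let $F(r)$ be
the integral of $\prod_ig_i(x+r\omega-q_i)$ over $\omega\in\Sph$. Then
$|F|\le C$, and $|F'|\le CM$ on $I$ by \eqref{eq:sphere}. Now apply
\eqref{eq:blip}.
\end{proof}

If $w_\eta(x)=1$, every point of $\eta$ is at distance at least one from $x$.
Only the points within distance $9/4$ of $x$ affect $h(x,\eta)$. Therefore, for
every hard-sphere configuration,
\begin{equation}\label{eq:h-bound}
 |h(x,\eta)|\le Cz^2\eps^2 .
\end{equation}

For two blips, write $w=w_\eta$ and define
\begin{align*}
 J_1(x,\eta;g)&=w(x)\iint b(y-x)b(y'-x)w(y)w(y')g(y-y')\dd y\dd y',\\
 J_2(x,\eta)&=w(x)\iiint b(y-x)b(y'-x')w(y)w(x')w(y')\\
 &\qquad\qquad\times\bigl[\theta(x-x')\theta(x-y')\theta(y-x')\theta(y-y')-1\bigr]
 \dd y\dd x'\dd y' .
\end{align*}

\begin{lemma}\label{lem:two}
For every $x\in\R^d$, every hard-sphere configuration $\eta$, and every
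$g\in\cG$,
\[
 |J_1(x,\eta;g)|+|J_2(x,\eta)|\le C(d)\eps^4 .
\]
\end{lemma}

The factor joining $y$ to $y'$ depends on both bond lengths, so this does not
follow by applying Lemma~\ref{lem:one} twice. Appendix~\ref{app:two} contains
the proof.

\subsection{The polymer representation}

A \emph{polymer} is a tuple $\gamma=(x_1,\dots,x_k)\in\Lambda^k$ with
$|\gamma|=k\ge2$. Write $B_{ij}=B(x_i-x_j)$, and define $\theta_{ij}$ and
$e_{ij}$ in the same way. For a finite set $\sigma\subset\R^d$, put
\begin{gather*}
 W(\gamma)=\sum_{G\text{ connected}}\ \prod_{ij\in G}B_{ij}\prod_{ij\notin G}\theta_{ij},
 \qquad
 \dd\mu_\sigma(\gamma)=\frac{z^k}{k!}W(\gamma)\prod_{i=1}^kw_\sigma(x_i)\dd x_i,\\
 \zeta(\gamma,\gamma')=\prod_{x\in\gamma,\,x'\in\gamma'}\theta(x-x')-1,\qquad
 \Xi(\sigma)=\sum_{n\ge0}\frac1{n!}\int\prod_{i<j}
 \bigl(1+\zeta(\gamma_i,\gamma_j)\bigr)\dd\mu_\sigma^{\otimes n}.
\end{gather*}
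The graphs $G$ have vertex set $\{1,\dots,k\}$. We write $\Xi_z$ when the
activity has to be specified.

Fix an ordering of the edges of the complete graph. A connected graph $G$ has
minimal spanning tree $T$ if and only if $T\subset G\subset T^*$. Here $T^*$
consists of $T$ and of each edge that comes after all edges on the path in $T$
between its endpoints. Summing over $G$ for fixed $T$ gives Penrose's identity
\begin{equation}\label{eq:penrose}
 W(\gamma)=\sum_T\prod_{ij\in T}B_{ij}\prod_{ij\in T^*\setminus T}e_{ij}
 \prod_{ij\notin T^*}\theta_{ij},
 \qquad\text{so that}\quad |W(\gamma)|\le\sum_T\prod_{ij\in T}|B_{ij}| .
\end{equation}

We call $(\gamma_1,\dots,\gamma_n)$ a \emph{cluster} of \emph{order}
$\sum_i(|\gamma_i|-1)$ and give it the weight
$\varphi_n\dd\mu_\sigma^{\otimes n}$. Let $\cC_m(\sigma)$ be the total weight of
the clusters of order $m$.

\begin{lemma}\label{lem:polymer}
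For small $\eps$, we have $\Xi(\sigma)=\exp\sum_{m\ge1}\cC_m(\sigma)$ for all
$\sigma$, and
\begin{equation}\label{eq:identity}
 Z^e_\Lambda(z)=Z^\theta_\Lambda(z)\,\E_{\Lambda,z}\,\Xi(\eta).
\end{equation}
For measurable $D\subset\R^d$, the clusters of order at least $m$ that have a
point in $D$ have total absolute weight at most
\begin{equation}\label{eq:tail}
 C(Cz\eps)^m|D| .
\end{equation}
\end{lemma}

\begin{proof}
Put $t=c_*/(z\eps)$ and $\dd\widetilde\mu=t^{|\gamma|-1}\dd|\mu_\varnothing|$.
There are $k^{k-2}$ trees on $k$ vertices, and $k^{k-1}/k!\le\exp(k)$. Hence
\eqref{eq:penrose} gives, for $\psi\ge0$,
\begin{equation}\label{eq:rooted}
 \int\sum_{x\in\gamma}\psi(x)\exp(|\gamma|)\dd\widetilde\mu(\gamma)
 \le z\|\psi\|_{L^1}\sum_{k\ge2}\exp(2k)\bigl(tz\|B\|_{L^1}\bigr)^{k-1}
 \le\frac{\|\psi\|_{L^1}}{v_d}.
\end{equation}
The last inequality holds for small $c_*=c_*(d,z_*)$, since
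$\|B\|_{L^1}\le C\eps$. We take $\eps\le c_*/z_*$, so that $t\ge1$ and
$|\mu_\sigma|\le\widetilde\mu$.

The number $|\zeta(\gamma,\gamma')|$ is at most the number of pairs
$x\in\gamma$, $x'\in\gamma'$ with $|x-x'|<1$. By \eqref{eq:rooted},
Theorem~\ref{thm:U} applies to $\widetilde\mu$ and to every $\mu_\sigma$. This
proves the formula for $\Xi(\sigma)$. Next, integrate \eqref{eq:U} for
$\widetilde\mu$ over the polymers $\gamma_1$ that meet $D$. By \eqref{eq:rooted}
with $\psi=\one_D$, the clusters meeting $D$ have absolute
$\widetilde\mu$-weight at most $|D|/v_d$. Dividing by $t^m$ proves
\eqref{eq:tail}.

For \eqref{eq:identity}, insert
$\prod_{i<j}e_{ij}=\sum_G\prod_{ij\in G}B_{ij}\prod_{ij\notin G}\theta_{ij}$
into $Z^e_\Lambda$, where $G$ now runs over all graphs. The isolated vertices of
$G$ form $\eta$, and the other components are polymers. Any two vertices in
different components are joined by $\theta$. These factors give the hard-core
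constraint on $\eta$, the factors $w_\eta$, and the factors $1+\zeta$. Counting
the ways to distribute the labels yields \eqref{eq:identity}. The rearranged
series is dominated by $\exp(z|\Lambda|+\|\mu_\varnothing\|)<\infty$.
\end{proof}

\subsection{Clusters of low order and completion of the proof}

\begin{proposition}\label{prop:pointwise}
For every hard-sphere configuration $\eta\subset\Lambda$,
\begin{equation}\label{eq:pointwise}
 |\log\Xi(\eta)-H_\Lambda(\eta)|\le C\eps^4|\Lambda|+CL^{d-1}.
\end{equation}
If $e=e^\flat$, then more precisely
\begin{equation}\label{eq:refined}
 \log\Xi(\eta)=H_\Lambda(\eta)+\frac{z^3}6\int_\Lambda
 \bigl(2J_1(x,\eta;\theta)+J_1(x,\eta;e)\bigr)\dd x
 +O\bigl(z^4\eps^4|\Lambda|+L^{d-1}\bigr).
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:tail}, the orders $m\ge4$ contribute $O(z^4\eps^4|\Lambda|)$. Let
$m\le3$. By \eqref{eq:penrose}, $\cC_m(\eta)$ is a linear combination of
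finitely many integrals over at most six points. Each integrand contains a
factor $B$ on every edge of a forest with $m$ edges, whose trees are the
polymers. It contains $e$ or $\theta$ on every other pair in the same tree, the
factor $zw_\eta$ at every point, and $\varphi_n$. The function $\varphi_n$ is
bounded, and it vanishes unless the trees are linked together by pairs of points
at distance less than one.

Replace $B$ by $b$ and $e$ by $e^\flat$, one factor at a time. Each replacement
changes the integrand by at most $C|e-e^\flat|(x_i-x_j)$ times a finite sum of
products of $|B|$ and $1-\theta$ over connected graphs. Add the edge $ij$ to
such a graph and keep only a spanning tree that contains it. By
\eqref{eq:moments}, the total change is $O(\eps^4|\Lambda|)$. There is no change
if $e=e^\flat$.

Now every cluster of order $m\le3$ with nonzero integrand has diameter less
than $6$. At a cost $O(L^{d-1})$, we may therefore integrate any one chosen
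point over $\Lambda$ and the others over $\R^d$.

\emph{Order one.} This term is $H_\Lambda(\eta)$.

\emph{Order two.} There is either one polymer with three points or two polymers
with two points each. Of the three trees on three vertices, exactly one has
$T^*\ne T$. The term is thus
\[
 \int_\Lambda\Bigl[\frac{z^3}6\bigl(2J_1(x,\eta;\theta)+J_1(x,\eta;e^\flat)\bigr)
 +\frac{z^4}8J_2(x,\eta)\Bigr]\dd x ,
\]
and Lemma~\ref{lem:two} applies.

\emph{Order three.} Choose a leaf $y$ of the forest, with neighbor $x$, and fix
all points except $y$. The integral over $y$ vanishes unless these points lie
within distance $6$ of $x$. When they do, expand $\varphi_n$ as a linear
combination of products of factors $1+\zeta(\gamma_i,\gamma_j)$. As a function
of $y$, each resulting term is $b(y-x)$ times a bounded number of factors
$g(y-q)$ with $g\in\cG$.

Such a term vanishes unless $|x-q|\ge3/4$ for each of these points $q$. If
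$q\in\eta$, this is enforced by $w_\eta(x)$. If $q$ lies in the same tree as
$x$, the pair $x,q$ carries $b$, $e^\flat$, or $\theta$. If $q$ lies in another
tree, the factor $1+\zeta$ that contains $\theta(y-q)$ also contains
$\theta(x-q)$. By Lemma~\ref{lem:one}, integration over $y$ gives a factor
$O(\eps^2)$. The two remaining blips give $\|b\|_{L^1}^2=O(\eps^2)$. There are
at least four points, so this order contributes $O(z^4\eps^4|\Lambda|)$.

Adding the three orders proves both assertions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
The bound on $h$ is \eqref{eq:h-bound}. By \eqref{eq:identity} and
\eqref{eq:pointwise},
\[
 \log Z^e_\Lambda(z)-\log Z^\theta_\Lambda(z)
 =\log\E_{\Lambda,z}\exp(H_\Lambda)+O(\eps^4|\Lambda|+L^{d-1}).
\]
Since $h$ is bounded and local, $H_\Lambda(\eta)-H_\Lambda(\eta\cap\Lambda)=O(L^{d-1})$.
Lemma~\ref{lem:gibbs}(i) therefore lets us replace $\E_{\Lambda,z}$ by $\E_\nu$.
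Dividing by $|\Lambda|$ proves \eqref{eq:reduction}.
\end{proof}

\section{Proof of Theorem~\ref{thm:all}}\label{sec:all}

\subsection{The effective diameter}

By Lemma~\ref{lem:gibbs}, we can fix $0<z_0<z_1$ with the following property.
Every translation-invariant Gibbs measure has density less than
$(1-\delta)^d\rho$ if $z\le z_0$, and greater than $(1+\delta)^d\rho$ if
$z\ge z_1$.

\begin{lemma}\label{lem:diameter}
For small $\eps$ a reference system exists. Every reference system satisfies
$za^d\in[z_0,z_1]$ and $|a-\aBH|\le C\eps^2$.
\end{lemma}

\begin{proof}
Let $\mathcal M$ be the set of pairs $(z,\nu)$ with $z\in[z_0,z_1]$ and $\nu$ a
translation-invariant Gibbs measure of unit diameter and activity $z$. We use
the topology in which expectations of bounded measurable local functions are
continuous. On each bounded set, these measures have uniformly bounded densities
with respect to a fixed Poisson process. The conditional Gibbs distributions are
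continuous in $z$ in total variation, uniformly in the boundary condition. It
follows that $\mathcal M$ is compact. Its fibers over $[z_0,z_1]$ are nonempty
and convex, so $\mathcal M$ is connected.

For $(z,\nu)\in\mathcal M$ with density $\rho_\nu$, put
$a=(\rho_\nu/\rho)^{1/d}$. Dilating $\nu$ by $a$ gives spheres of diameter $a$
and density $\rho$. Every reference system arises in this way, and
\eqref{eq:AWC} is the equation $\Phi=0$, where
\[
 \Phi(z,\nu)=\int(e-\theta_{a_2})(x)\,c_\nu(x/a)\dd x
 +\int(\theta_{a_2}-\theta_a)(x)\,c_\nu(x/a)\dd x .
\]
By Lemma~\ref{lem:gibbs}(ii), the functions $c_\nu(\cdot/a)$ are uniformly
Lipschitz and lie between two positive constants. In particular, $\Phi$ is
continuous on $\mathcal M$.

The radial function $e-\theta_{a_2}$ has integral zero. Subtracting from
$c_\nu(\cdot/a)$ its mean over the unit sphere and using
Lemma~\ref{lem:moments}, we see that the first integral is $O(\eps^2)$. The
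second has the sign of $a-a_2$ and absolute value at least $c|a-a_2|$. Hence
$\Phi<0$ when $z=z_0$ and $\Phi>0$ when $z=z_1$, so $\Phi$ has a zero. Every
zero satisfies $|a-a_2|\le C\eps^2$. Lemma~\ref{lem:moments} then gives
$|a-\aBH|\le C\eps^2$, and in particular $|a-1|\le\delta$.
\end{proof}

\subsection{The variational bound and completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Let $a$ be $\aBH$ or the diameter of a reference system, and take $a$ as the
unit of length. By Lemmas~\ref{lem:moments} and~\ref{lem:diameter}, we may
assume that $e$ is $\eps$-matched, after multiplying $\eps$ by a constant. We
continue to write $\rho$ for the rescaled density. It stays in a fixed compact
subset of $(0,\rcp)$.

By Lemma~\ref{lem:gibbs}(iii), there is a fixed $z_*>\max\{1,z_1\}$ with
$\rho\log z_*-p_\theta(z_*)\le-3$. For small $\eps$,
Theorem~\ref{thm:reduction} gives $\rho\log z_*-p_e(z_*)\le-2$. At $z=1$, both
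expressions are at least $-1$. By concavity in $\log z$, the suprema defining
$f_1(\rho)$ and $f_e(\rho)$ may be restricted to $z\le z_*$. There we have
$|p_e-p_\theta|\le C\eps^2$. This proves \eqref{eq:BH} and the lower bound in
\eqref{eq:one-sided}. By \eqref{eq:ginibre}, the maximizer $z'$ for $f_e(\rho)$
is unique and lies in $[\rho,z_*]$.

Now let $(1,z,\nu)$ be a reference system, and let $H_\Lambda$ be defined with
activity $z$. Put
\begin{equation}\label{eq:Y}
 Y=N\log(z'/z)+(z'/z)^2H_\Lambda .
\end{equation}
Applying \eqref{eq:identity} and \eqref{eq:pointwise} at activity $z'$ gives
\begin{equation}\label{eq:tilt}
 \frac{Z^e_\Lambda(z')}{Z^\theta_\Lambda(z)}=\E_{\Lambda,z}\bigl[(z'/z)^N\Xi_{z'}\bigr],
 \qquad (z'/z)^N\Xi_{z'}=\exp\bigl(Y+O(\eps^4|\Lambda|+L^{d-1})\bigr).
\end{equation}
By \eqref{eq:AWC} and \eqref{eq:moments},
\begin{equation}\label{eq:mean}
 \E_\nu h(x,\eta)=\frac{z^2}2\int b\,c_\nu=\frac{z^2}2\int(b-B)\,c_\nu=O(\eps^4).
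\end{equation}
We pass to $\E_\nu$ in \eqref{eq:tilt} by Lemma~\ref{lem:gibbs}(i) and apply
Jensen's inequality. This gives
\[
 p_e(z')\ge p_\theta(z)+\rho\log(z'/z)-C\eps^4 .
\]
Hence $f_e(\rho)\le\rho\log z-p_\theta(z)+C\eps^4$. By
Lemma~\ref{lem:gibbs}(ii), the right-hand side equals $f_1(\rho)+C\eps^4$.
\end{proof}

\section{Proof of Theorem~\ref{thm:fluid}}\label{sec:fluid}

We keep the normalization of Section~\ref{sec:all}. Thus $a=1$, the function $e$
is $\eps$-matched, and $z,z'\in[\rho,z_*]$.

\subsection{Concentration and the free energy}

\begin{lemma}\label{lem:concentration}
Let $\nu$ be a translation-invariant hard-sphere Gibbs measure with
$\chi_R(z)\le K$. Let $A$ be a function of $\eta\cap\Lambda_R$ with $|A|\le s$
on hard-sphere configurations, and let $A_i$ be its translate by $i\in\Z^d$.
For every finite $Q\subset\Z^d$,
\[
 \log\E_\nu\exp\sum_{i\in Q}(A_i-\E_\nu A)\le C(d,R,K)\,s^2|Q| .
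\]
\end{lemma}

The lemma is proved in Appendix~\ref{app:concentration}.

\begin{proof}[Proof of \eqref{eq:fourth}]
The function $A=\int_{[0,1]^d}h(x,\eta)\dd x$ depends only on
$\eta\cap\Lambda_4$, and $H_\Lambda$ is a sum of $|\Lambda|$ of its translates.
By \eqref{eq:h-bound}, \eqref{eq:mean}, and Lemma~\ref{lem:concentration},
$\log\E_\nu\exp(H_\Lambda)\le C\eps^4|\Lambda|$. Theorem~\ref{thm:reduction}
gives $p_e(z)\le p_\theta(z)+C\eps^4$. Together with \eqref{eq:one-sided}, this
yields
\begin{equation}\label{eq:chain}
 f_1(\rho)-C\eps^4\le\rho\log z-p_e(z)\le f_e(\rho)\le f_1(\rho)+C\eps^4 ,
\end{equation}
which proves \eqref{eq:fourth}.
\end{proof}

By \eqref{eq:chain}, the activity $z$ attains the supremum in
\eqref{eq:legendre} up to $O(\eps^4)$. The uniform convexity in
\eqref{eq:ginibre} therefore implies
\begin{equation}\label{eq:activities}
 |\log(z'/z)|\le C\eps^2 .
\end{equation}

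\subsection{The pair distribution function}

In this subsection, polymers have activity $z'$. For $u,v\in\Lambda$, let
$Z^e_\Lambda(z';u,v)$ be the partition function with the additional factor
$\prod_ie(x_i-u)e(x_i-v)$ in its integrand. Then
\begin{equation}\label{eq:rho2}
 \rho^{(2)}_\Lambda(u,v)=(z')^2e(u-v)\,\frac{Z^e_\Lambda(z';u,v)}{Z^e_\Lambda(z')}
 \le(z')^2e(u-v).
\end{equation}
Since $\Xi>0$, the formula
$\widehat\E G=\E_{\Lambda,z'}[G\,\Xi]/\E_{\Lambda,z'}\Xi$ defines a probability
measure on hard-sphere configurations.

\begin{lemma}\label{lem:insertion}
If $|u-v|\ge3/4$ and $u,v\in\Lambda_{L-4}$, then
\[
 \frac{Z^e_\Lambda(z';u,v)}{Z^e_\Lambda(z')}=\widehat\E[w_\eta(u)w_\eta(v)]+O(\eps^2).
\]
\end{lemma}

\begin{proof}
Treat $\{u,v\}$ as one additional vertex $0$, with bonds
\[
 \theta_0(x)=\theta(x-u)\theta(x-v),\qquad e_0(x)=e(x-u)e(x-v),\qquad B_0=e_0-\theta_0 .
\]
Repeat the proof of \eqref{eq:identity}, and let $X=(x_1,\dots,x_k)$ be the
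other points in the component of $0$. This gives
\begin{gather*}
 Z^e_\Lambda(z';u,v)=Z^\theta_\Lambda(z')\,
 \E_{\Lambda,z'}\Bigl[\Xi(\eta)\,w_\eta(u)w_\eta(v)\sum_{k\ge0}I_k(\eta)\Bigr],\\
 I_k(\eta)=\frac{(z')^k}{k!}\int_{\Lambda^k}W(0,X)\,
 \frac{\Xi(\eta\cup\{u,v\}\cup X)}{\Xi(\eta)}\prod_{i=1}^kw_\eta(x_i)\dd x_i ,
\end{gather*}
where $W(0,\varnothing)=1$. It suffices to prove that $\sum_kI_k=1+O(\eps^2)$
when $w_\eta(u)w_\eta(v)=1$.

Adding a point to $\sigma$ affects only the clusters that meet the unit ball
around it. By \eqref{eq:tail}, this changes $\log\Xi(\sigma)$ by $O(\eps)$ and
$\sum_{m\ge2}\cC_m(\sigma)$ by $O(\eps^2)$. In particular, the ratio in $I_k$ is
$\exp(O((k+2)\eps))$. The tree bound \eqref{eq:penrose} applies to $W(0,X)$ and
gives $\int|W(0,X)|\dd X\le(k+1)^{k-1}(C\eps)^k$. Hence
$\sum_{k\ge2}|I_k|\le C\eps^2$.

For $k=0$, put $\sigma=\eta\cup\{u,v\}$. Then
\[
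 \cC_1(\sigma)-\cC_1(\eta)=\frac{(z')^2}2\iint_{\Lambda^2}B(y-x)
 \bigl[w_\sigma(x)w_\sigma(y)-w_\eta(x)w_\eta(y)\bigr]\dd x\dd y .
\]
The bracket vanishes unless $x$ or $y$ is within distance one of $\{u,v\}$.
Replacing $B$ by $b$ therefore costs $O(\eps^4)$ and confines $x$ to within
distance $9/4$ of $\{u,v\}$. For each such $x$, Lemma~\ref{lem:one} bounds the
$y$-integral of either term by $C\eps^2$. Thus $I_0=1+O(\eps^2)$.

Finally, $I_1=z'\int_\Lambda B_0w_\eta+O(\eps^2)$. Up to $O(\eps^4)$ in $L^1$,
\[
 B_0(x)=b(x-u)e^\flat(x-v)+b(x-v)\theta(x-u).
\]
Lemma~\ref{lem:one} applies to both terms, because $|u-v|\ge3/4$ and
$w_\eta(u)=w_\eta(v)=1$. Thus $I_1=O(\eps^2)$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:structure}]
If $|x|<3/4$, then $\mathsf g_L(x)$ and $e(x)y_\nu(x)$ are both $O(\eps^4)$, by
\eqref{eq:rho2} and \eqref{eq:moments}. Let $3/4\le|x|\le R-2$, and put
$S=\int_\Lambda w_\eta(u)w_\eta(u+x)\dd u$. Lemma~\ref{lem:insertion} and
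\eqref{eq:activities} give
\begin{equation}\label{eq:gL}
 \mathsf g_L(x)=(z/\rho)^2e(x)\,\frac{\widehat\E S}{|\Lambda|}+O(\eps^2+L^{-1}).
\end{equation}

Let $\bar S=S-|\Lambda|c_\nu(x)$ and $\bar Y=Y-\E_\nu Y$, with $Y$ as in
\eqref{eq:Y}. By Jensen's inequality, \eqref{eq:tilt}, and
Lemma~\ref{lem:gibbs}(i),
\[
 \pm\eps^2\,\widehat\E\bar S\le\log\widehat\E\exp(\pm\eps^2\bar S)
 \le\log\frac{\E_\nu\exp(\bar Y\pm\eps^2\bar S)}{\E_\nu\exp(\bar Y)}
 +C\eps^4|\Lambda|+CL^{d-1}.
\]
The denominator is at least one. By \eqref{eq:h-bound} and
\eqref{eq:activities}, $Y\pm\eps^2S$ is a sum of $|\Lambda|$ translates of a
function of $\eta\cap\Lambda_R$ that is bounded by $C\eps^2$.
Lemma~\ref{lem:concentration} bounds the numerator by $\exp(C\eps^4|\Lambda|)$.
It follows that $\limsup_L|\widehat\E\bar S|/|\Lambda|\le C\eps^2$. Inserting
this into \eqref{eq:gL} completes the proof of Theorem~\ref{thm:fluid}.
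\end{proof}

\subsection{Sharpness of the fourth-order estimate}

Condition \eqref{eq:AWC} removes the contribution of one blip. It does not
remove that of two blips attached to the same particle.

\begin{proposition}\label{prop:sharp}
Let $d=3$ and $e=(\theta_{1-\tau}+\theta_{1+\tau})/2$, which has softness at
most $C\tau$. There is $c>0$ such that, for every sufficiently small $\rho$, all
$0<\tau\le\tau_0(\rho)$, and every reference system,
\[
 f_e(\rho)-f_a(\rho)\ge c\rho^3\tau^4 .
\]
\end{proposition}

\begin{proof}
Here $\aBH=1$, so $a=1+O_\rho(\tau^2)$. Rescale to $a=1$. For
$\tau\le\tau_0(\rho)$, the blip $B=b$ is supported in $|r-1|\le2\tau$, and
\[
 m:=\int b(r)(r-1)\dd r=-\tfrac12\tau^2(1+o(1)).
\]
By Lemma~\ref{lem:gibbs}(ii), $z$ is comparable to $\rho$. We take $z_*=1$, so
that the constants below are absolute.

Put $M_j=\int b(r)r^j\dd r$. Since $c_\nu\ge1/2$ and
$\operatorname{Lip}(c_\nu)\le Cz$, condition \eqref{eq:AWC} gives
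$|M_2|\le Cz\tau^2$. Thus $e$ is $C\tau$-matched. Moreover,
\[
 M_1=M_2-m+O(\tau^3),\qquad M_3=M_2+m+O(\tau^3).
\]
In terms of the side lengths $r,r',\ell$ of the triangle $x,y,y'$, the measure
$\dd y\dd y'$ becomes $8\pi^2rr'\ell\dd r\dd r'\dd\ell$. For $r,r'\in I$, the
range of $\ell$ contains $I$. Therefore
\begin{align*}
 J_1(x,\varnothing;\theta)&=4\pi^2\iint b(r)b(r')\,rr'\bigl((r+r')^2-1\bigr)\dd r\dd r'\\
 &=4\pi^2(2M_1M_3+2M_2^2-M_1^2)=-12\pi^2m^2+O(z\tau^4+\tau^5).
\end{align*}
Similarly, $J_1(x,\varnothing;e)-J_1(x,\varnothing;\theta)=8\pi^2M_1^3=O(\tau^6)$.

We have $J_1(x,\eta;g)=J_1(x,\varnothing;g)$ unless $\eta$ has a point within
distance $3$ of $x$. For small $z$ and $\tau$, Lemma~\ref{lem:two} and
\eqref{eq:refined} now give
\[
 \log\Xi\le H_\Lambda+Cz^3\tau^4N-z^3\tau^4|\Lambda|+Cz^4\tau^4|\Lambda|+CL^2 .
\]
Here $\E_\nu H_\Lambda=0$ and $\E_\nu N\le z|\Lambda|$. The first two terms form
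a sum of translates of a local function bounded by $Cz^2\tau^2$.
Lemma~\ref{lem:concentration} applies by \eqref{eq:MP}. With
\eqref{eq:identity} and Lemma~\ref{lem:gibbs}(i), it yields
$p_e(z)-p_\theta(z)\le-z^3\tau^4+Cz^4\tau^4$. Hence
$f_e(\rho)-f_1(\rho)\ge p_\theta(z)-p_e(z)\ge z^3\tau^4/2$ for small $z$.
\end{proof}

\appendix

\section{The two-blip estimate: proof of Lemma~\ref{lem:two}}\label{app:two}

We may assume that $w(x)=1$, so that $|x-q|\ge1$ for all $q\in\eta$. Only the
points of $\eta$ within distance $8$ of $x$ play a role, and their number is
bounded. Replace $g$ and $\theta$ by smooth members of $\cG$ in all factors
under the integral sign, leaving $b$ unchanged. We keep the same notation. By
dominated convergence, it suffices to obtain bounds that are uniform over these
replacements.

\emph{Step 1: reduction to a mixed derivative.}
The bracket in $J_2$ vanishes for $|x-x'|\ge4$ on the support of the two blips.
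We may therefore insert a fixed smooth cutoff $\kappa(x'-x)$ that equals one on
the ball of radius $4$ and is supported in the ball of radius $5$. The term $-1$
in the bracket then contributes
\[
 -\int b(y-x)w(y)\dd y\int\kappa(x'-x)w(x')\Bigl(\int b(y'-x')w(y')\dd y'\Bigr)\dd x' .
\]
This is $O(\eps^4)$ by two applications of Lemma~\ref{lem:one}.

We treat $J_1$ and the rest of $J_2$ together. Write $y=x+r\omega$ and
$y'=x'+r'\omega'$, with $x'=x$ in the case of $J_1$. Let $\xi=(\omega,\omega')$
for $J_1$ and $\xi=(\omega,\omega',x')$ for $J_2$. Both integrals have the form
\[
 \iint_{I^2}b(r)b(r')F(r,r')(rr')^{d-1}\dd r\dd r',\qquad F(r,r')=\int UG\dd\xi .
\]
Here $G$ is the factor joining $y$ to $y'$, and $U$ is the product of all other
factors, including $\kappa$. No factor of $U$ involves both $y$ and $y'$.
Applying \eqref{eq:blip} in each variable, we see that it is enough to bound
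$F$, $F_r$, $F_{r'}$, and $F_{rr'}$ on $I^2$.

\emph{Step 2: integration by parts.}
We construct a smooth vector field $X$ in the variables $\xi$, depending on
$(r,r')$, such that $G_r=XG$. Its coefficients and their first derivatives will
be bounded in terms of $d$ alone. For $J_2$, take $X=-\omega\cdot\nabla_{x'}$.

For $J_1$, put $t=\omega\cdot\omega'$ and $\ell=|y-y'|$, so that
$\ell^2=r^2+r'^2-2rr't$. If $r,r',\ell\in I$, then
\[
 |r-r'|+\tfrac14\le\ell\le r+r'-\tfrac14 .
\]
Hence $|t|\le t_0$ on the support of $g'(\ell)$, for an absolute constant
$t_0<1$. Choose $\psi\in C_c^\infty(-1,1)$ equal to one on $[-t_0,t_0]$, and set
\[
 X=-\psi(t)\,\frac{r-r't}{rr'(1-t^2)}\,(\omega-t\omega')\cdot\nabla_{\omega'} .
\]
This field is tangent to the sphere. Where $\psi=1$, it satisfies
$X\ell^2=2(r-r't)=\partial_r\ell^2$, as required.

In both cases $G_{rr'}=XG_{r'}+X_{r'}G$, where $X_{r'}$ is the vector field
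obtained by differentiating the coefficients of $X$. Integrating by parts in
$\xi$ gives
\begin{equation}\label{eq:mixed}
 F_{rr'}=\int\Bigl[U_{rr'}G+U_rG_{r'}+U_{r'}G_r
 -(XU+U\operatorname{div}X)G_{r'}+U\,X_{r'}G\Bigr]\dd\xi .
\end{equation}

\emph{Step 3: integration of the differentiated factors.}
No factor is differentiated twice in \eqref{eq:mixed}. Thus $|F|$, $|F_r|$,
$|F_{r'}|$, and $|F_{rr'}|$ are bounded by a constant times a sum of boundedly
many integrals of the following kind. The cutoff $\kappa$ is replaced by the
indicator of its support, and at most two distinct factors from $\cG$ are
replaced by their radial derivatives.

On the support of such an integrand, every distance that occurs in a factor from
$\cG$ is at least $3/4$. If a factor joins $y$ to a point $q$, then
$|x-q|\ge3/4$ there. For $q\in\eta$ this follows from $w(x)=1$. For $q=x'$ or
$q=y'$ in $J_2$, it follows from the factors $\theta(x-x')$ and $\theta(x-y')$.
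For $q=y'$ in $J_1$, it follows from $r'\ge3/4$. In the same way, if a factor
joins $y'$ to $q$, then $|x'-q|\ge3/4$.

By \eqref{eq:sphere}, a differentiated factor involving $y$ therefore has a
bounded integral over $\omega$. One involving $y'$ has a bounded integral over
$\omega'$. Any other differentiated factor joins $x'$ to a fixed point and has a
bounded integral over $x'$. This settles the terms with at most one
differentiated factor.

Suppose that two factors are differentiated. In the term $U_{rr'}G$, one of them
involves $y$ and the other does not. In all other terms one of them is $G$, and
the other misses at least one of $y,y'$. In either case, one factor depends on
an angle $\omega$ or $\omega'$ on which the other does not depend. We integrate
the first factor over this angle. The distance constraint needed for the second
factor does not involve that angle, so we can then integrate the second factor
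as above. The remaining variables range over bounded sets. This bounds the four
functions and proves the lemma.\qed

\section{Concentration from weak mixing: proof of Lemma~\ref{lem:concentration}}
\label{app:concentration}

Let $k_0$ be the least integer with $2^{k_0}\ge R$. Put $A^{(k_0-1)}=A$ and, for
$k\ge k_0$,
\[
 A^{(k)}=\E_\nu\bigl[A\bigm|\eta\setminus\Lambda_{2^k}\bigr],\qquad
 D^{(k)}=A^{(k-1)}-A^{(k)} .
\]
For $k\ge k_0$, the oscillation of $A^{(k)}$ is at most $2s\,\alpha_z(R,2^k)$.
Hence $A-\E_\nu A=\sum_kD^{(k)}$, with uniform convergence. Since $A^{(k)}$ is a
conditional expectation of $A^{(k-1)}$, we also have $|D^{(k)}|\le s_k$, where
\[
 s_{k_0}=2s,\qquad s_k=2s\,\alpha_z(R,2^{k-1})\quad(k>k_0).
\]
The variable $D^{(k)}$ depends only on $\eta\cap\Lambda_{2^k+1}$. It has
conditional mean zero given $\eta\setminus\Lambda_{2^k}$.

Fix $k$, and split $Q$ into the $n_k=2^{(k+2)d}$ residue classes modulo
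$2^{k+2}\Z^d$. If $i\ne j$ belong to the same class $Q'$, then $D^{(k)}_j$ is
determined by the configuration outside $i+\Lambda_{2^k}$. We condition on the
exteriors of these cubes one at a time and use Hoeffding's lemma. This gives
\[
 \E_\nu\exp\Bigl(t\sum_{i\in Q'}D^{(k)}_i\Bigr)\le\exp\bigl(t^2s_k^2|Q'|/2\bigr)
 \qquad(t\in\R).
\]
H\"older's inequality over the $n_k$ classes then yields
\[
 \log\E_\nu\exp\Bigl(t\sum_{i\in Q}D^{(k)}_i\Bigr)\le\tfrac12t^2\sigma_k^2|Q|,
 \qquad \sigma_k=n_k^{1/2}s_k .
\]
By assumption, $\sigma:=\sum_k\sigma_k\le C(d,R)(1+K)s$. Apply H\"older's
inequality over $k$ with exponents $\sigma/\sigma_k$, omitting the terms with
$\sigma_k=0$. The result is
\[
 \log\E_\nu\exp\sum_{i\in Q}(A_i-\E_\nu A)
 \le\sum_k\frac{\sigma_k}\sigma\cdot\frac12\sigma^2|Q|=\frac12\sigma^2|Q| ,
\]
which proves the lemma.\qed

\end{document}
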